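\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\overline{\mathcal D}}
\newcommand{\cK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lambda_{\rm sing}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Killed Feller processes and randomly switched flows:\\ one absorption rate or a continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all absorption rates of the quasi-stationary distributions (QSDs) of a Feller process killed outside a relatively compact set, assuming only that its Green kernel is Feller and vanishes at the boundary. For an irreducible process these rates form an interval. We identify this interval for randomly switched vector fields killed at the boundary of a bounded domain, and obtain a necessary and sufficient condition for exponential convergence. Under a bracket condition no smoothness of the boundary is needed, and the threshold is the least mean jump rate along the orbits trapped in the domain. On one side of it the QSD is unique. On the other there is a continuum of QSDs. Thus, in contrast with diffusions, irreducibility and brackets do not imply uniqueness.
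\end{abstract}

\section{Introduction}

\subsection{Context and objectives}

Let $(Z_t)$ be a Markov process killed at the time $\tau$ at which it leaves a set $D$. Write
\[
P^D_tf(z)=\EE_z\big(f(Z_t)\one_{\tau>t}\big),\qquad G^D=\int_0^\infty P_t^D\,dt .
\]
A probability $\mu$ on $D$ is a \emph{QSD with rate $\lambda$} if $\mu P^D_t=e^{-\lambda t}\mu$ for all $t\ge0$. There are three basic questions.
\begin{description}
\item[(a)] Is there a QSD?
\item[(b)] Is there only one?
\item[(c)] Does the law of $Z_t$ given $\tau>t$ converge to it in total variation?
\end{description}
Bena\"im, Champagnat, O\c cafrain and Villemonais \cite{BCOV} give sufficient conditions for each property and verify them for hypoelliptic diffusions. They ask what separates the three properties when the process is Feller but not strong Feller. Among piecewise deterministic Markov processes (PDMPs) they treat one example, and they point to compactness of $G^D$ as a route to general PDMPs satisfying bracket conditions \cite[Remark 4.5]{BCOV}.

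Without killing, one accessible point satisfying a bracket condition makes the invariant law of a randomly switched flow unique \cite{BH,BLMZ}. With killing, the results we know concern particular models \cite{CV,CF,To}, or contracting dynamics with soft killing \cite{CSV}. General quasi-compactness criteria are available \cite{Wu,GNW,Vil}. They assume the strong Feller property or a strict inequality between two decay rates, and they give no description of the QSDs when that inequality fails.

Our objective is to replace sufficient conditions by exact ones. Theorem~\ref{th:feller} answers (a), rate by rate, in the framework of \cite{BCOV}. For switched flows, Theorem~\ref{th:main} gives the set of rates, characterizes the exponential form of (c), and answers (b) outside one critical case. Theorem~\ref{th:select} gives a criterion under which smooth initial laws select one QSD among the many.

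Several ideas come from earlier work. Existence of a QSD was tied to exponential moments of $\tau$ for countable chains in \cite{FKMP}, and normalized Green functions are the classical tool of Martin boundary theory (see \cite{BJ} for QSDs). Continua of QSDs are known for birth and death chains \cite{vD} and open dynamical systems \cite{DY}. Sorting paths by their number of jumps to bound an essential spectrum is a method of transport theory \cite{Vid,Voi}. Lemma~\ref{lem:krener} is an almost everywhere version of Krener's argument \cite{Kr}.

Section~\ref{sec:killed} contains the general theory. Section~\ref{sec:pdmp} applies it to switched flows, and Section~\ref{sec:cases} treats explicit cases.

\subsection{Description of the results}

Three decay rates will be used:
\begin{gather*}
\lambda(z)=\sup\{\lambda:\EE_ze^{\lambda\tau}<\infty\},\qquad \lambda_*=\sup_{z\in D}\lambda(z),\\
\lambda_0=-\lim_{t\to\infty}\frac1t\log\sup_{z\in D}\PP_z(\tau>t).
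\end{gather*}
Clearly $\lambda_0\le\lambda(z)\le\lambda_*$. The killed process is \emph{irreducible} if $G^D(z,U)>0$ for all $z\in D$ and all nonempty open $U\subset D$. By right continuity of paths, this amounts to $P^D_t(z,U)>0$ for some $t$ \cite[Lemma 2.8]{BCOV}.

\begin{theorem}\label{th:feller}
Let $(Z_t)$ be a Feller process on a separable, locally compact metric space $M$. Let $D$ have compact closure $K$ and be open relative to $K$. Assume that $M\setminus K$ can be reached with positive probability from every point of $K$, and that $G^D(C_b(D))\subset C_0(D)$.
\begin{description}
\item[(i)] A number $\lambda>0$ is the rate of a QSD if and only if
\[
\sup\{\EE_ze^{\lambda\tau}:\ z\in D,\ \lambda(z)\ge\lambda\}=\infty .
\]
\item[(ii)] A QSD exists if and only if $\lambda_0<\infty$. In that case $\lambda_0$ is the least rate.
\item[(iii)] If the killed process is irreducible, the set of rates is $[\lambda_0,\lambda_*]\cap\R$.
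\end{description}
\end{theorem}

By \cite[Lemma 3.11]{BCOV}, this applies to every degenerate diffusion satisfying the exit and boundary regularity hypotheses of that paper. No hypoellipticity is needed.

\subsubsection*{Randomly switched flows}

Let $\cD\subset\R^n$ be a nonempty bounded open set, $I$ a finite set with at least two elements, and $D=\cD\times I$. Let $F_i$, $i\in I$, be smooth vector fields with flows $\Phi^i$. Only their values near $\bD$ matter, so we take them compactly supported. Let $q_{ij}\ge0$, $i\ne j$, be bounded Lipschitz functions, and put $q_i=\sum_{j\ne i}q_{ij}$. The process $Z=(X,I)$ obeys $\dot X_t=F_{I_t}(X_t)$, and $I_t$ jumps from $i$ to $j$ at rate $q_{ij}(X_t)$. We write $\mm$ for Lebesgue measure on $D$ and $\mm_B$ for its restriction to $B$.

\medskip\noindent\textbf{Hypothesis (H1).} From every point of $\bD\times I$, the process leaves $\bD\times I$ with positive probability.

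\medskip\noindent\textbf{Hypothesis (H2).} The killed process is irreducible.

\medskip
The \emph{trapped set} of $F_i$ is the compact set
\[
\cK_i=\{x:\Phi^i_s(x)\in\bD\text{ for all }s\in\R\}.
\]

\noindent\textbf{Hypothesis (H3).} One of the following holds.
\begin{description}
\item[(H3a)] \emph{No grazing.} For each $i$, the times $\inf\{s>0:\Phi^i_s(x)\notin\cD\}$ and $\inf\{s>0:\Phi^i_s(x)\notin\bD\}$ agree, and define a continuous function $\sigma_i:\bD\to[0,\infty]$.
\item[(H3b)] \emph{Brackets.} Each $\cK_i$ lies in $\cD$. Each $q_{ij}$ is either identically zero or positive on $\bD$. In the second case, $F_i-F_j$ and the iterated Lie brackets of $F_i$ and $F_j$ span $\R^n$ at every point of $\bD$.
\end{description}
Condition (H3a) involves no brackets. It holds for nonzero constant fields in a strictly convex domain. Condition (H3b) involves no regularity of $\partial\cD$. For two fields, its bracket part is the strong bracket condition of \cite{BH,BLMZ}.

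Let $S_t(z,\cdot)$ be the part of $P^D_t(z,\cdot)$ that is singular with respect to $\mm$, and put
\[
\ls=-\lim_{t\to\infty}\frac1t\log\sup_{z\in D}S_t(z,D).
\]
The limit exists in $[0,\infty]$ by Proposition~\ref{prop:bdry}. For $0\le\theta\le1$ put
\[
\Lambda(\theta)=\min_{i,\pi}\int(q_i+\theta\dv F_i)\,d\pi ,
\]
where $\pi$ ranges over the $\Phi^i$-invariant probabilities on $\cK_i$, and $\min\emptyset=\infty$.

We say that \emph{exponential convergence} holds if there are a QSD $\mu$ with rate $\lambda$, a bounded function $h>0$ and constants $C,\alpha>0$ such that
\begin{equation}\label{eq:E}
\sup_{z\in D}\|e^{\lambda t}P^D_t(z,\cdot)-h(z)\mu\|_{TV}\le Ce^{-\alpha t},\qquad t\ge0 .
\end{equation}
Integrating and normalizing gives the estimate of \cite{BCOV}: for every initial law $\rho$,
\[
\|\PP_\rho(Z_t\in\cdot\mid\tau>t)-\mu\|_{TV}\le\frac{2C}{\rho(h)}e^{-\alpha t}.
\]
In particular, \eqref{eq:E} implies that $\mu$ is the only QSD.

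\begin{theorem}\label{th:main}
Assume (H1), (H2) and (H3). Then $0<\lambda_*<\infty$, and:
\begin{description}
\item[(i)] The set of rates of QSDs is exactly $[\min(\lambda_*,\ls),\lambda_*]$. In particular there is always a QSD, and there is a continuum of them when $\ls<\lambda_*$.
\item[(ii)] Exponential convergence holds if and only if $\lambda_*<\ls$.
\item[(iii)] Under (H3b), $\ls=\Lambda(0)$, and $\lambda(z)=\lambda_*$ for $\mm$-almost every $z$.
\end{description}
\end{theorem}

Under (H3b), the theorem compares the death rate from a typical point with the cost of remaining on a trapped orbit without jumping.

\begin{theorem}\label{th:select}
Assume (H1), (H2), (H3b), and that $\lambda_*<\Lambda(\theta)$ for some $\theta\in[0,1]$. Then there is exactly one QSD $\mu$ with rate $\lambda_*$. For every initial law $\rho$ with a bounded density, $\PP_\rho(Z_t\in\cdot\mid\tau>t)$ converges to $\mu$ exponentially fast in total variation.
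\end{theorem}

\begin{corollary}\label{cor:cases}
Assume (H1), (H2) and (H3b).
\begin{description}
\item[(i)] If every $\cK_i$ is empty, exponential convergence holds.
\item[(ii)] Suppose that the invariant probabilities on the sets $\cK_i$ are carried by finitely many hyperbolic sinks and sources. Let $q_*\in(0,\infty]$ be the minimum of $q_i(x)$ over all $i$ and all sources $x\in\cD$ of $F_i$. The QSD is unique if and only if $\lambda_*\le q_*$. Exponential convergence holds if and only if $\lambda_*<q_*$. If there is no sink, the conclusion of Theorem~\ref{th:select} always holds.
\item[(iii)] Let $q_{ij}=\kappa a_{ij}$ with constant $a_{ij}$. If some $\cK_i$ is nonempty and $\dv F_i>0$ on $\cK_i$ for all $i$, there is a continuum of QSDs for small $\kappa$. If the average of the $F_i$ under the invariant law of $(I_t)$ has a hyperbolic sink in $\cD$, exponential convergence holds for large $\kappa$.
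\end{description}
\end{corollary}

\begin{example}
Let $\cD=(-1,1)$ and $I=\{0,+,-\}$. Take
\[
F_0(x)=x,\qquad F_\pm(x)=\pm4-2x,\qquad q_{ij}=\kappa .
\]
On $\bD$ we have $F_-<F_0<F_+$ and $F_-<0<F_+$, so (H1), (H2) and (H3b) hold. The only trapped orbit is the source of $F_0$, and the averaged field is $-x$. For large $\kappa$ the QSD is unique. For small $\kappa$, the rates fill the nontrivial interval $[2\kappa,\lambda_*]$. For every $\kappa$, initial laws with bounded density are attracted by the QSD with rate $\lambda_*$. So no argument can derive uniqueness from brackets and irreducibility alone.
\end{example}

\begin{remark}
Two points are left open. When $\lambda_*=\ls$, all QSDs have the same rate and \eqref{eq:E} fails, but we decide uniqueness only under the hypothesis of Theorem~\ref{th:select}. When $\ls\le\lambda_*$ and that hypothesis fails, we do not know whether the conditioned laws converge.
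\end{remark}

\section{Killed processes}\label{sec:killed}

In this section $D$ is a separable metric space, the process has right continuous paths, and $\lambda_0>0$. The last property holds in Theorem~\ref{th:feller}, and under (H1), because the exit time from the closure of $D$ then has uniform exponential tails \cite[Proposition 2.3]{BCOV}. We write $B(D)$ for the bounded Borel functions with the supremum norm.

\subsection{Green kernel and absorption rates}

For $\lambda\ge0$ let $G_\lambda=\int_0^\infty e^{\lambda t}P^D_t\,dt$ and $g_\lambda=G_\lambda\one$. Thus $\EE_ze^{\lambda\tau}=1+\lambda g_\lambda(z)$. Expanding $e^{\eps t}$ gives
\begin{equation}\label{eq:neumann}
g_{\lambda+\eps}=\sum_{k\ge0}\eps^kG_\lambda^{k+1}\one,\qquad \eps\ge0 .
\end{equation}

\begin{lemma}\label{lem:bounded}
The function $g_\lambda$ is bounded if and only if $\lambda<\lambda_0$.
\end{lemma}

\begin{proof}
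Sufficiency is clear. If $g_\lambda$ is bounded, so is $g_{\lambda+\eps}$ for some $\eps>0$, by \eqref{eq:neumann}. Since $\PP_z(\tau>t)\int_0^te^{(\lambda+\eps)s}ds\le g_{\lambda+\eps}(z)$, we get $\lambda+\eps\le\lambda_0$.
\end{proof}

Call $\lambda$ an \emph{approximate rate} if there are probabilities $\mu_k$ on $D$ with
\begin{equation}\label{eq:approx}
\|e^{\lambda t}\mu_kP^D_t-\mu_k\|_{TV}\to0\quad\text{for every }t\ge0 .
\end{equation}
This forces $\lambda\ge\lambda_0$. We will establish, by two different arguments, the property
\begin{description}
\item[(R)] every approximate rate is the rate of a QSD.
\end{description}

\begin{proposition}\label{prop:rates}
Assume (R), and that $g_\lambda$ is lower semicontinuous for every $\lambda\ge0$. Then conclusions (i)--(iii) of Theorem~\ref{th:feller} hold.
\end{proposition}

\begin{proof}
(i) Let $\mu$ be a QSD with rate $\lambda$. Then $\mu(g_{\lambda'})<\infty$ for $\lambda'<\lambda$, so $\lambda(z)\ge\lambda$ for $\mu$-almost every $z$. Moreover $\mu(g_\lambda)=\infty$. This proves necessity, and also that $\lambda\le\lambda_*$.

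Conversely, suppose that the supremum is infinite. Choose $z_k$ with $\lambda(z_k)\ge\lambda$ and $g_\lambda(z_k)>k$. By monotone convergence there are $\lambda_k<\lambda$, with $\lambda_k\to\lambda$, such that $k<g_{\lambda_k}(z_k)<\infty$. Put $\mu_k=G_{\lambda_k}(z_k,\cdot)/g_{\lambda_k}(z_k)$. Then
\[
\mu_k-e^{\lambda_kt}\mu_kP^D_t=\frac1{g_{\lambda_k}(z_k)}\int_0^te^{\lambda_ks}P^D_s(z_k,\cdot)\,ds ,
\]
and this tends to zero in total variation. So $\lambda$ is an approximate rate, and (R) applies.

(ii) Every rate is at least $\lambda_0$. If $\lambda_0<\infty$, it satisfies the condition in (i), by Lemma~\ref{lem:bounded}.

(iii) Let $\lambda_0\le\lambda<\lambda_*$, and choose $z$ with $g_\lambda(z)<\infty$. Since $P^D_tg_\lambda(z)\le g_\lambda(z)$, the function $g_\lambda$ is finite $P^D_t(z,\cdot)$-almost everywhere for all $t$. By irreducibility, $\{g_\lambda<\infty\}$ is dense. If $g_\lambda$ were bounded on this set, lower semicontinuity would make it bounded on $D$, against Lemma~\ref{lem:bounded}. So $\lambda$ is a rate, by (i). Finally, a finite limit of rates is an approximate rate. Hence $\lambda_*$ is a rate when it is finite.
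\end{proof}

\begin{lemma}\label{lem:F}
Suppose that $D$ is a Borel subset of a compact metric space $K$. Suppose that $G^D$ extends to a kernel $\overline G$ on $K$ which maps $C(K)$ into itself and satisfies $\overline G(z,K\setminus D)=0$ for all $z\in K$. Then the assumptions of Proposition~\ref{prop:rates} hold.
\end{lemma}

\begin{proof}
Each $\overline G^k\one$ is continuous, so $g_\lambda$ is lower semicontinuous by \eqref{eq:neumann}. Assume \eqref{eq:approx}. Dominated convergence in $t$ gives $\|\lambda\mu_kG^D-\mu_k\|_{TV}\to0$. Hence any weak limit point $\mu$ of $(\mu_k)$ on $K$ satisfies $\mu=\lambda\mu\overline G$. It is therefore carried by $D$, and $\mu=\lambda\mu G^D$. For bounded $f$, the function $v(t)=\mu P^D_tf$ then solves $v(t)=\lambda\int_t^\infty v(s)\,ds$. So $v(t)=e^{-\lambda t}v(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:feller}]
Apply Lemma~\ref{lem:F} with $\overline G(z,\cdot)=0$ for $z\in K\setminus D$, and then Proposition~\ref{prop:rates}.
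\end{proof}

\subsection{Uniqueness and convergence criteria}

Fix a finite nonzero measure $\mm$ on $D$. For a sub-Markov kernel $T$ put
\[
\beta(T)=\lim_{\delta\to0}\sup\{T(z,A):\ z\in D,\ \mm(A)\le\delta\}.
\]
We write $r_e$ for the essential spectral radius. The next lemma is of a known type (see \cite{Wu,Vil}).

\begin{lemma}\label{lem:ess}
Let $b>\beta(T)$. Then $T=T_1+T_2$, where $T_1,T_2$ are nonnegative kernels, $T_1$ has a bounded density with respect to $\mm$, and $T_2\one\le b$. Moreover $r_e(T)\le\beta(T)$ on $B(D)$.
\end{lemma}

\begin{proof}
Let $p(z,y)$ be a jointly measurable density of the absolutely continuous part of $T$. Let $T_1$ have density $p\wedge L$. Then $T_2(z,\cdot)\le T(z,\cdot)$ is carried by a set of $\mm$-measure at most $1/L$. So $T_2\one\le b$ for large $L$.

We claim that $T_1T_2^jT_1$ is compact on $B(D)$. A bounded sequence has a subsequence converging weakly* in $L^\infty(\mm)$. Its images under $T_1$, and then under $T_2^j$, converge boundedly and pointwise. Since $|T_1g|\le L\mm(|g|)$, one more application of $T_1$ gives uniform convergence.

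So all terms of $(T_1+T_2)^k$ with at least two factors $T_1$ are compact. The others have total norm at most $b^k+kb^{k-1}$. Hence $r_e(T)\le b$.
\end{proof}

We use a theorem of Lotz \cite[Section V.4]{Sch}. Let $T$ be a positive operator on a Banach lattice, whose spectral radius $r>0$ is a pole of the resolvent. If $|\zeta|=1$ and $r\zeta$ is in the spectrum, then so is $r\zeta^k$ for every integer $k$.

\begin{proposition}\label{prop:PF}
Let $\mathcal X$ be $B(D)$, or $L^p(\mm)$ with $1<p<\infty$. Suppose that $\mm P^D_t\ll\mm$, that $(P^D_t)$ acts on $\mathcal X$ with locally bounded norm, and that $\omega=-\lim t^{-1}\log\|P^D_t\|_{\mathcal X}$ is finite. Assume that:
\begin{description}
\item[(i)] $r_e(P^D_t)<e^{-\omega t}$ for all $t>0$;
\item[(ii)] every nonzero $u\ge0$ in $\mathcal X$ with $P^D_tu=e^{-\omega t}u$ for all $t$ is positive (everywhere in $B(D)$, almost everywhere in $L^p$).
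\end{description}
Then there are a positive $h\in\mathcal X$, a QSD $\mu\in\mathcal X^*$ with rate $\omega$, and $C,\alpha>0$ such that
\[
\|e^{\omega t}P^D_tf-\mu(f)h\|_{\mathcal X}\le Ce^{-\alpha t}\|f\|_{\mathcal X}.
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be the spectral projection of $P^D_1$ for the circle of radius $e^{-\omega}$. It has finite nonzero rank and commutes with the semigroup. On its range, $(P^D_t)$ is a measurable semigroup of invertible matrices, so it equals $e^{tL}$ for some matrix $L$.

Let $-\omega+i\xi$ be an eigenvalue of $L$. For each $t>0$, the spectrum of $P^D_t$ on the circle of radius $e^{-\omega t}$ is finite. By Lotz's theorem, $e^{i\xi t}$ is a root of unity. As $t$ is arbitrary, $\xi=0$. Hence $L+\omega$ is nilpotent, and for some $\alpha>0$,
\[
e^{\omega t}P^D_t=e^{t(L+\omega)}\Pi+O(e^{-\alpha t})\quad\text{in operator norm}.
\]
So there is $k\ge0$ such that $t^{-k}e^{\omega t}P^D_t$ converges to a nonzero positive operator $\Pi'$. It satisfies $P^D_t\Pi'=\Pi'P^D_t=e^{-\omega t}\Pi'$. The function $h=\Pi'\one$ is nonzero, hence positive by (ii).

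The functional $\mm\Pi'$ is a total variation limit of absolutely continuous measures, and it has mass $\mm(h)>0$. Its normalization $\mu$ is a QSD with rate $\omega$. From $1=e^{\omega t}\mu P^D_t\one\sim t^k\mu(h)$ we get $k=0$ and $\mu(h)=1$. Thus $L=-\omega$, $\Pi'=\Pi$ and $\mu\Pi=\mu$.

It remains to show that $\Pi$ has rank one. Let $u=\Pi u$ be real, with $\mu(u)=0$. Positivity gives $\Pi u^\pm\ge u^\pm$. Integrating against $\mu$ shows that equality holds $\mu$-almost everywhere. If both $u^+$ and $u^-$ were nonzero, (ii) would make both positive $\mu$-almost everywhere, which is absurd. So $u$ has constant sign. Now (ii) and $\mu(u)=0$ give $u=0$.
\end{proof}

\section{Application to switched flows}\label{sec:pdmp}

We assume (H1) and (H2) throughout this section.

\subsection{Regular and critical paths}

A path on $[0,t]$ is specified by its starting point $x$, a word $\mathbf i=(i_0,\dots,i_k)$, and jump times $u=(u_1<\dots<u_k)$. Let $\Psi_{\mathbf i}(x,u)\in\R^n$ be its endpoint. Under $\PP_{(x,i_0)}$ it has density
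\[
w_{\mathbf i}(x,u)=\exp\Big(-\int_0^tq_{I_s}(X_s)\,ds\Big)\prod_{l=1}^kq_{i_{l-1}i_l}(X_{u_l})
\]
with respect to $du$. This density is continuous in $(x,u)$ and bounded by $C^k$.

The derivative $\partial_{u_l}\Psi_{\mathbf i}$ is the vector $(F_{i_{l-1}}-F_{i_l})(X_{u_l})$, transported to time $t$ by the linearized flow. The path is \emph{regular} if these vectors span $\R^n$, and \emph{critical} otherwise. The restriction of a critical path to a subinterval is critical. Put
\[
s_j(t)=\sup_{z\in\bD\times I}\PP_z\big(\text{the path on $[0,t]$ is critical, stays in $\bD$, and has $\ge j$ jumps}\big).
\]
The function $s_0$ is nonincreasing and submultiplicative.

Let $N^j_t$ be the contribution to $P^D_t$ of the paths with at most $j$ jumps. Put $N_t=N^0_t$ and $N^{-1}_t=0$. With $Jf(x,i)=\sum_{j\ne i}q_{ij}(x)f(x,j)$, we have
\begin{equation}\label{eq:dyson}
P^D_t=\sum_{k\ge0}\int_{0<u_1<\dots<u_k<t}N_{u_1}JN_{u_2-u_1}J\cdots JN_{t-u_k}\,du .
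\end{equation}
Write $\|\cdot\|_p$ for the operator norm on $L^p(\mm)$, or on $B(D)$ when $p=\infty$. A change of variables gives
\begin{equation}\label{eq:Lp}
\|N_t\|_p\le\sup\exp\Big(-\int_0^t\big(q_i+\tfrac1p\dv F_i\big)(\Phi^i_sx)\,ds\Big),
\end{equation}
where the supremum is over the orbit segments of length $t$ contained in $\bD$. The operator $J$ is bounded on every $L^p$. So \eqref{eq:dyson} gives $\|P^D_t\|_p\le e^{Ct}$, and in particular $\mm P^D_t\ll\mm$.

\begin{lemma}\label{lem:paths}
\begin{description}
\item[(i)] If $f\ge0$ is lower semicontinuous, so is $P^D_tf$. Each $g_\lambda$ is lower semicontinuous.
\item[(ii)] The contribution of critical paths to $P^D_t$ is $S_t$. The contribution $R_t$ of regular paths has a lower semicontinuous density $r_t(z,y)$. This density is positive at $(z,y)$ whenever a regular path in $\cD$ with $w_{\mathbf i}>0$ joins $z$ to $y$.
\item[(iii)] $\beta(P^D_t-N^{j-1}_t)\le s_j(t)$ for all $j\ge0$.
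\end{description}
\end{lemma}

\begin{proof}
Staying in $\cD$ is an open condition on $(x,u)$, so (i) follows from Fatou's lemma.

(ii) By Sard's theorem, the endpoints of the critical paths issued from a given point form a null set. On the open set of regular $(x,u)$, the map $(x,u)\mapsto(x,\Psi_{\mathbf i}(x,u))$ is a submersion, hence a projection in local coordinates. A partition of unity then gives the following fact.
\begin{itemize}
\item[$(*)$] Let $\phi\ge0$ be continuous with compact support in the regular set. The image of $\phi(x,u)\,du$ under $\Psi_{\mathbf i}(x,\cdot)$ has a bounded density, jointly continuous in $(x,y)$. It is positive at $(x,\Psi_{\mathbf i}(x,u))$ when $\phi(x,u)>0$.
\end{itemize}
The function $w_{\mathbf i}\one\{\text{regular, in }\cD\}$ is an increasing limit of such functions $\phi$. Summing over words proves (ii).

(iii) Let $z_l=(x_l,i)\to z=(x,i)\in\bD\times I$, and let $\mm(A_l)\to0$. Fix $\eps>0$. Up to an error $\eps$, uniformly in $l$, only finitely many words matter. For each of them choose a continuous $\chi_{\mathbf i}(u)\in[0,1]$, compactly supported in $\{u:(x,u)\text{ is regular}\}$, so that
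\[
\sum_{\mathbf i}\int w_{\mathbf i}(x,u)\big(\one\{(x,u)\text{ regular}\}-\chi_{\mathbf i}(u)\big)\,du\le\eps .
\]
By $(*)$, the paths weighted by $\chi_{\mathbf i}$ contribute $O(\mm(A_l))$ to $(P^D_t-N^{j-1}_t)(z_l,A_l)$. Staying in $\bD$ is a closed condition. So, by Fatou's lemma, the upper limit of the contribution weighted by $1-\chi_{\mathbf i}$ is at most $s_j(t)+\eps$. Compactness of $\bD\times I$ completes the proof.
\end{proof}

\subsection{Consequences of the bracket condition}

This subsection assumes (H3b). Call a word \emph{admissible} if all the rates $q_{i_{l-1}i_l}$ are positive.

\begin{lemma}\label{lem:krener}
Fix $x$, $t$, and an admissible word with at least $n$ jumps. For almost every $u$, the path is regular if it stays in $\bD$. In particular $s_n(t)=0$.
\end{lemma}

\begin{proof}
Let $\tilde F_i=(F_i,1)$ on $\R^{n+1}$, with flow $\tilde\Phi^i$. By (H3b), if $q_{ij}>0$, the Lie algebra generated by $\tilde F_i$ and $\tilde F_j$ has rank $n+1$ on $\bD\times\R$. For durations $v=(v_0,\dots,v_k)$ put
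\[
\psi_k(v)=\tilde\Phi^{i_k}_{v_k}\circ\dots\circ\tilde\Phi^{i_0}_{v_0}(x,0).
\]
The map $\psi_0$ is an immersion. Suppose that $\psi_k$ is an immersion at $v$. Then $\psi_{k+1}$ is an immersion at $(v,v_{k+1})$, whatever $v_{k+1}$, unless $\tilde F_{i_{k+1}}(\psi_k(v))$ lies in the range of $d\psi_k(v)$.

We claim that, for $k<n$, this exception is negligible among the $v$ with $\psi_k(v)\in\bD\times\R$. Otherwise there is an embedded piece $\Sigma$ of the image of $\psi_k$, and a set $A\subset\Sigma\cap(\bD\times\R)$ of positive measure in $\Sigma$, on which $\tilde F_{i_{k+1}}$ is tangent to $\Sigma$. The field $\tilde F_{i_k}$ is tangent to $\Sigma$ everywhere, since it equals $\partial_{v_k}\psi_k$.

Write $\Sigma=\{\zeta=0\}$ locally, with $\zeta$ a submersion. Let $Y,Y'$ be smooth fields tangent to $\Sigma$ almost everywhere on $A$. Then $Y'\zeta=0$ almost everywhere on $A$. The differential of a smooth function vanishes almost everywhere on its zero set. Applying this to $(Y'\zeta)|_\Sigma$, and using the tangency of $Y$, gives $YY'\zeta=0$ almost everywhere on $A$. By symmetry, $[Y,Y']$ is also tangent to $\Sigma$ almost everywhere on $A$.

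Thus, at some point of $A$, the fields $\tilde F_{i_k},\tilde F_{i_{k+1}}$ and all their brackets are tangent to $\Sigma$. Since $\dim\Sigma=k+1\le n$, this contradicts the rank condition. The claim follows.

By induction, for almost every $(v_0,\dots,v_{n-1})$ whose switching points lie in $\bD$, the map $\psi_n$ is a local diffeomorphism for all $v_n$. Its last coordinate is $v_0+\dots+v_n$. Fixing this sum shows that the vectors attached to the first $n$ jumps are independent. Later pieces of the path only transport them.
\end{proof}

\begin{lemma}\label{lem:few}
Let $1\le p\le\infty$, $j\ge0$ and $a<\Lambda(1/p)$. Then $\|N^j_t\|_p\le Ce^{-at}$. If $a<\Lambda(0)$, then $s_0(t)\le Ce^{-at}$. Finally, $\beta(P^D_t-N^{n-1}_t)=0$.
\end{lemma}

\begin{proof}
Consider orbit segments of $F_i$ in $\bD$ whose lengths tend to infinity. Every limit point of their occupation measures is an invariant probability on $\cK_i$. So, for $a<a'<\Lambda(1/p)$, the right side of \eqref{eq:Lp} is at most $Ce^{-a't}$. The first $j+1$ terms of \eqref{eq:dyson} then have norm at most $C(1+t)^je^{-a't}$.

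For $p=\infty$, the same computation applies to paths staying in $\bD$. By Lemma~\ref{lem:krener}, critical paths in $\bD$ almost surely have fewer than $n$ jumps. This bounds $s_0$. The last statement follows from Lemmas~\ref{lem:paths}(iii) and~\ref{lem:krener}.
\end{proof}

\begin{lemma}\label{lem:minor}
Every $y\in D$ has a neighborhood $B$ with the following properties. For each $z\in D$ there are $t,c,c'>0$ with $P^D_t(z,\cdot)\ge c\,\mm_B$ and $G^D(z,\cdot)\ge c'\mm_B$. Every QSD dominates a positive multiple of $\mm_B$.
\end{lemma}

\begin{proof}
By (H2), there is an admissible word with $n$ jumps ending at the discrete coordinate of $y$. Apply the proof of Lemma~\ref{lem:krener} to the fields $-F_i$ and the reversed word, starting from $y$, with small durations. Reversing time yields a regular path in $\cD$ from some $z_0$ to $y$.

By Lemma~\ref{lem:paths}(ii), some $r_{t_0}$ is bounded below by a positive constant on a neighborhood $U\times B$ of $(z_0,y)$. By (H2), $G^D(z,U)>0$ for every $z$. This gives the first two bounds. It also shows that every QSD charges $U$, which gives the last one.
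\end{proof}

\subsection{The boundary}

Under (H3b) the Green kernel need not be Feller, because orbits may graze $\partial\cD$. We prove (R) through a dichotomy: an approximate QSD either has many jumps in its past, and is then absolutely continuous in the limit, or carries mass that has spent a long time near a trapped set.

\begin{proposition}\label{prop:bdry}
Assume (H3). Then $\ls$ is well defined and equals $-\lim t^{-1}\log s_0(t)$. Under (H3b) it equals $\Lambda(0)$. Moreover (R) holds.
\end{proposition}

\begin{proof}
The limit of $t^{-1}\log s_0(t)$ exists by submultiplicativity, and $S_t\one\le s_0(t)$.

\smallskip\noindent\emph{Under (H3a).} Let $v_l$ be the duration of the $l$-th piece of the path, and $x_l$ its starting point. The equality $v_l=\sigma_{i_l}(x_l)$ is Lebesgue negligible. So a path staying in $\bD$ on $[0,t+2]$ almost surely lies in $\cD$ on $(0,t+2)$. The Markov property at time $1$ gives $s_0(t+2)\le\sup_DS_t\one$. This proves the first assertion.

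Let $\overline G$ be the Green kernel of the process killed on leaving $K=\bD\times I$. It extends $G^D$ and does not charge $K\setminus D$. For $f\in C(K)$, the value $\overline Gf(x,i)$ is a sum over words of integrals over the durations. Each integrand is a continuous function multiplied by $\prod_l\one\{v_l<\sigma_{i_l}(x_l)\}$. At a given $x$, it is continuous in $x$ for almost all durations. The total time can be truncated with a uniformly small error, by (H1). Dominated convergence gives $\overline Gf\in C(K)$, and Lemma~\ref{lem:F} gives (R).

\smallskip\noindent\emph{Under (H3b).} If $\Lambda(0)<\infty$, the minimum defining it is attained by an ergodic measure on some $\cK_i\subset\cD$. At a Birkhoff typical point $z$ we have $S_t\one(z)\ge N_t\one(z)=e^{-\Lambda(0)t+o(t)}$. Together with Lemma~\ref{lem:few}, this proves the assertions about $\ls$.

Now assume \eqref{eq:approx}. For $f\in B(D)$, let $\ell(f)$ be the limit of $\mu_k(f)$ along a fixed free ultrafilter. Then $\ell$ is a positive linear functional, $\ell(\one)=1$, and $\ell P^D_t=e^{-\lambda t}\ell$. Put
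\[
a_j(t)=e^{\lambda t}\ell(N^j_t\one).
\]
Since $N_{s+t}\one\le P^D_sN_t\one$, the function $a_0$ is nonincreasing. Let $a$ be its limit at infinity.

\smallskip\noindent\emph{Case $a=0$.} A path with at most $j$ jumps on $[0,t+s]$ has either no jump before $t$, or at most $j-1$ jumps after $t$. So $N^j_{t+s}\one\le N_t\one+P^D_tN^{j-1}_s\one$, and
\[
a_j(t+s)\le e^{\lambda s}a_0(t)+a_{j-1}(s).
\]
Let $t\to\infty$ and then $s\to\infty$. By induction, $a_j(t)\to0$ for every $j$. For a Borel set $A$,
\[
\ell(\one_A)\le a_{n-1}(t)+e^{\lambda t}\sup_z\,(P^D_t-N^{n-1}_t)(z,A).
\]
By Lemma~\ref{lem:few}, it follows that $\ell(\one_A)\to0$ as $\mm(A)\to0$. So $\ell$ is countably additive, and it is a QSD with rate $\lambda$.

\smallskip\noindent\emph{Case $a>0$.} Let $\nu$ be the finite measure on $D$ representing $\ell$ on $C_c(D)$. Then $\nu(g)\le\ell(g)$ for bounded lower semicontinuous $g\ge0$. For $0\le f\in C_c(D)$, Lemma~\ref{lem:paths}(i) gives
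\[
e^{\lambda t}\nu(P^D_tf)\le e^{\lambda t}\ell(P^D_tf)=\nu(f).
\]
So the measures $e^{\lambda t}\nu P^D_t$ decrease with $t$. Their limit $\nu_\infty$ satisfies $\nu_\infty P^D_t=e^{-\lambda t}\nu_\infty$. It remains to prove that $\nu_\infty\ne0$.

Choose $\phi\in C_c(\cD)$, with $0\le\phi\le1$, equal to $1$ near $\bigcup_i\cK_i$. By compactness there is $T$ such that $\phi(x)=1$ whenever $\Phi^i_s(x)\in\bD$ for some $i$ and all $|s|\le T$. Define
\[
f_t(x,i)=\exp\Big(-\int_0^tq_i(\Phi^i_sx)\,ds\Big)\min_{0\le s\le t}\phi(\Phi^i_sx).
\]
Then $f_t\in C_c(D)$ and $f_t\le P^D_t\one$. By the choice of $T$, we also have $N_{t+2T}\one\le P^D_Tf_t$. Therefore
\[
a\le e^{\lambda(t+2T)}\ell(P^D_Tf_t)=e^{\lambda(t+T)}\nu(f_t)\le e^{\lambda T}\,e^{\lambda t}\nu(P^D_t\one).
\]
Letting $t\to\infty$ gives $\nu_\infty(D)\ge ae^{-\lambda T}>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

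\emph{Step 1: $\lambda_*<\infty$.} Let $B\subset D$ be compact with nonempty interior $U$. There is $t_0>0$ such that no path issued from $B$ is killed by time $t_0$. By (H2), each $z\in B$ satisfies $P^D_t(z,U)>0$ for some $t\ge t_0$. By Lemma~\ref{lem:paths}(i) and compactness, there is $c>0$ such that each $z\in B$ satisfies $P^D_t(z,B)\ge c$ for some $t\ge t_0$. Iterating gives $\PP_z(\tau>kt_0)\ge c^k$ on $B$. Since $B$ is reached from every point, $\lambda_*\le t_0^{-1}\log(1/c)$.

\smallskip\noindent\emph{Step 2: if $\lambda_0<\ls$, then \eqref{eq:E} holds with $\lambda=\lambda_0$.} We apply Proposition~\ref{prop:PF} on $B(D)$, where $\omega=\lambda_0$. By Lemmas~\ref{lem:ess} and~\ref{lem:paths}(iii),
\[
r_e(P^D_t)^k=r_e(P^D_{kt})\le s_0(kt).
\]
Proposition~\ref{prop:bdry} then gives $r_e(P^D_t)\le e^{-\ls t}$, which is condition (i).

Let $u\ge0$ be bounded and nonzero, with $P^D_tu=e^{-\lambda_0t}u$. Then
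\[
R_tu\ge e^{-\lambda_0t}u-s_0(t)\sup u ,
\]
and the right side is positive at some point for large $t$. By Lemma~\ref{lem:paths}(ii) and Fatou's lemma, $R_tu$ is lower semicontinuous. So $u\ge e^{\lambda_0t}R_tu$ is positive on a nonempty open set. By (H2), it is positive everywhere. This is condition (ii), and the conclusion of Proposition~\ref{prop:PF} is \eqref{eq:E}.

\smallskip\noindent\emph{Step 3: the set of rates.} Clearly $\lambda_0\le\min(\lambda_*,\ls)$. If $\lambda_0<\ls$, Step 2 shows that $\lambda(z)=\lambda_0$ for all $z$, so $\lambda_*=\lambda_0$. Hence
\[
\lambda_0=\min(\lambda_*,\ls).
\]
Proposition~\ref{prop:rates} applies, by Lemma~\ref{lem:paths}(i) and Proposition~\ref{prop:bdry}. This proves (i).

\smallskip\noindent\emph{Step 4: conclusion.} If $\lambda_*<\ls$, Step 2 gives \eqref{eq:E}. Conversely, assume \eqref{eq:E}. Then $\lambda(z)=\lambda$ for all $z$, so $\lambda=\lambda_*$. Integrating \eqref{eq:E} against $\mm$, and using $\mm P^D_t\ll\mm$, gives $\mu\ll\mm$. Hence $e^{\lambda t}S_t\one\le Ce^{-\alpha t}$, and $\ls\ge\lambda_*+\alpha$. This proves (ii).

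Under (H3b), Proposition~\ref{prop:bdry} gives $\ls=\Lambda(0)$. Let $\nu$ be a QSD with rate $\lambda_*$. Then $\lambda(z)=\lambda_*$ for $\nu$-almost every $z$, and $\mm\ll\nu$ by Lemma~\ref{lem:minor}. This proves (iii). \qed

\subsection{Proof of Theorem~\ref{th:select}}

The function $\Lambda$ is either Lipschitz or identically infinite. So we may assume that $\theta=1/p$ with $1<p<\infty$. We apply Proposition~\ref{prop:PF} on $L^p(\mm)$. If $0<a<\omega$, then $\mm(g_a)<\infty$. Hence $\omega\le\lambda_*<\Lambda(\theta)$.

Let $T=P^D_t-N^{n-1}_t$ and $\eps>0$. By Lemmas~\ref{lem:few} and~\ref{lem:ess}, $T=T_1+T_2$, where $T_1$ has a bounded density and $\|T_2\|_\infty\le\eps$. Moreover $\|T_2\|_1\le\|P^D_t\|_1$. The Riesz--Thorin theorem gives $\|T_2\|_p\le C\eps^{1-\theta}$. Since $T_1$ is compact on $L^p$, so is $T$. Thus
\[
r_e(P^D_t)^k\le\|N^{n-1}_{kt}\|_p ,
\]
and Lemma~\ref{lem:few} gives $r_e(P^D_t)\le e^{-\Lambda(\theta)t}$. This is condition (i).

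Let $u$ be as in condition (ii), and let $y$ lie in the support of $u\,\mm$. Lemma~\ref{lem:minor} gives $G^Du>0$ everywhere. If $u$ vanished on a set $A$ of positive measure, then $\int_AP^D_tu\,d\mm=0$ for all $t$, a contradiction. So (ii) holds.

We obtain $h$ and $\mu$. For every finite measure $\rho$ with a bounded density,
\begin{equation}\label{eq:dens}
\|e^{\omega t}\rho P^D_t-\rho(h)\mu\|_{TV}\le C_\rho e^{-\alpha t}.
\end{equation}
Take $\rho=\mm_B$, with $B$ as in Lemma~\ref{lem:minor}. Then $\mm_B(g_\omega)=\infty$, and that lemma gives $g_\omega(z)=\infty$ for every $z$. Hence $\omega=\lambda_*$. Normalizing \eqref{eq:dens} proves the convergence.

Finally, let $\nu$ be a QSD with rate $\lambda_*$. By Lemma~\ref{lem:minor}, $\nu\ge c\,e^{\lambda_*t}\mm_BP^D_t$ for all $t$. By \eqref{eq:dens}, $\nu$ dominates a positive multiple of $\mu$. Let $c^*$ be the largest number with $\nu\ge c^*\mu$. If $\nu-c^*\mu$ were nonzero, its normalization would be a QSD with rate $\lambda_*$, and would again dominate a positive multiple of $\mu$. This contradicts the choice of $c^*$. So $\nu=\mu$. \qed

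\section{Sinks, sources and the speed of switching}\label{sec:cases}

We assume (H1), (H2) and (H3b).

\begin{lemma}\label{lem:strict}
Let $x_0\in\cD$ be a hyperbolic sink or source of $F_i$. Then
\[
\lambda_*<\gamma:=q_i(x_0)+(\dv F_i(x_0))^+ .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be a QSD with rate $\lambda_*$. Decomposing at the last jump gives $P^D_t\ge\int_0^tP^D_{t-s}JN_s\,ds$. Integrating against $e^{\lambda_*t}\nu$ and letting $t\to\infty$, we get
\begin{equation}\label{eq:last}
\int_0^\infty e^{\lambda_*s}\,\nu J(N_s\one)\,ds\le1 .
\end{equation}
Choose $j$ with $q_{ji}>0$, and apply Lemma~\ref{lem:minor} at $(x_0,j)$. This gives $\nu J\ge c\,\mm_B$ for a neighborhood $B$ of $(x_0,i)$.

For a sink, nearby orbits converge to $x_0$ exponentially fast. Since $q_i$ is Lipschitz, $N_s\one\ge ce^{-\gamma s}$ near $(x_0,i)$. For a source, backward orbits from a small ball $B'$ around $x_0$ remain in $B$ and converge exponentially fast to $x_0$. A change of variables gives
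\[
\mm_B(N_s\one)\ge\int_{B'}\exp\Big(-\int_0^s(q_i+\dv F_i)(\Phi^i_{-v}y)\,dv\Big)dy\ge ce^{-\gamma s}.
\]
In both cases \eqref{eq:last} forces $\lambda_*<\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
(i) Here $\ls=\infty$, while $\lambda_*<\infty$.

(ii) The number $\Lambda(\theta)$ is the minimum of $q_i(x)+\theta\dv F_i(x)$ over the sinks and sources. By Lemma~\ref{lem:strict}, $\lambda_*<q_i(x)$ at every sink. So Theorem~\ref{th:main} gives exponential convergence exactly when $\lambda_*<q_*$, and a continuum of QSDs when $\lambda_*>q_*$.

If $\lambda_*=q_*$, all QSDs have rate $\lambda_*$. The divergence is positive at sources, so $\Lambda(\theta)>\lambda_*$ for small $\theta>0$. Theorem~\ref{th:select} gives uniqueness. If there is no sink, Lemma~\ref{lem:strict} gives $\lambda_*<\Lambda(1)$, and Theorem~\ref{th:select} applies.

(iii) Assume that $\dv F_i>0$ on the trapped sets. Drop $q_i$ in \eqref{eq:Lp} and argue as in Lemma~\ref{lem:few}. This gives $\|N_t\|_1\le Ce^{-ct}$, with $c,C>0$ independent of $\kappa$. Since $\|J\|_1=O(\kappa)$, the expansion \eqref{eq:dyson} gives
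\[
\|P^D_t\|_1\le Ce^{-(c-C'\kappa)t}.
\]
Hence $\lambda_*\ge c-C'\kappa$. On the other hand $\ls=\Lambda(0)=O(\kappa)$. So $\ls<\lambda_*$ for small $\kappa$.

Now suppose that the averaged field $\bar F$, with flow $\bar\Phi$, has a sink in $\cD$. Choose a small closed ball $B$ around it and $T>0$ such that $\bar\Phi_t(B)\subset\cD$ for $t\le T$, and $\bar\Phi_T(B)$ lies in the interior of $B$. As $\kappa\to\infty$, the law of large numbers for $(I_t)$ gives
\[
\sup_{t\le T}\Big|\int_0^t(F_{I_s}-\bar F)(\bar\Phi_sx)\,ds\Big|\to0
\]
in probability, uniformly in the starting point. By Gronwall's lemma, the same holds for $\sup_{t\le T}|X_t-\bar\Phi_tx|$. So, for large $\kappa$, $P^D_T(z,B\times I)\ge1/2$ on $B\times I$, and $\lambda_0\le T^{-1}\log2$. Since $\ls\ge\kappa\min_i\sum_ja_{ij}$, we get $\lambda_0<\ls$ for large $\kappa$. Step 2 of the proof of Theorem~\ref{th:main} gives exponential convergence.
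\end{proof}

\end{document}
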